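\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ggo}{\mathfrak{g}}
\newcommand{\kg}{\mathfrak{k}}
\newcommand{\pg}{\mathfrak{p}}
\newcommand{\ag}{\mathfrak{a}}
\newcommand{\bg}{\mathfrak{b}}
\newcommand{\ngo}{\mathfrak{n}}
\newcommand{\Rw}{\mathfrak{R}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\mcc}{mcc}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\Proj}{Proj}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
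\numberwithin{equation}{section}

\begin{document}

\title{On distinguished orbits of nice elements: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $w$ be a nice element of a representation of a real reductive group $G$. For rational representations of algebraic groups, Fern\'andez-Culma proved that $G\cdot w$ contains a critical point of the norm squared of the moment map if and only if the point of least norm in the convex hull of the weights of $w$ is a relative interior point. We give a short proof of this theorem from linear algebra and the Iwasawa decomposition. It uses no gradient flow, stratification, closed orbit theorem or algebraic geometry, and it shows that the algebraicity hypotheses can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

Let a real reductive group $G$ act linearly on a vector space $V$, with moment map $m$. Since the work of Kirwan \cite{Ki} and Ness \cite{Ne} on complex groups, the critical points of $\|m\|^2$ have served to organize the orbits of such an action, and an orbit containing one is called \emph{distinguished}. The theory for real groups is due to Richardson and Slodowy \cite{RS} and to Heinzner, Schwarz and St\"otzel \cite{HSS}, among others. B\"ohm and Lafuente \cite{BL} give a self-contained treatment which includes non-rational actions.

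Distinguished orbits of nilpotent Lie brackets correspond to nilsoliton metrics (see \cite{La}). For Lie algebras with a nice basis, Nikolayevsky \cite[Theorem 3]{Ni} reduced the existence of such a metric to a condition on a polytope. He derived this from the pre-Einstein derivation and the closed orbit theory of \cite{RS}. Hashimoto \cite{Ha} has since obtained a version for all nilpotent Lie algebras from a Hilbert--Mumford criterion.

Fern\'andez-Culma \cite[Theorem 3.14]{FC} extended Nikolayevsky's criterion to the \emph{nice elements} of any rational representation of a real reductive algebraic group. His proof that the polytope condition is sufficient rests on a convexity theorem for abelian orbits and on results of \cite{HSS}. Necessity is the harder half, and for it he also invokes Jablonski's detection theorem \cite{J2}. That theorem combines two substantial results. One is that the negative gradient flow of $\|m\|^2$, started in a distinguished orbit, converges within the projectivized orbit \cite{J1}. The other describes the components of the intersection of an orbit with a subvariety, and is proved by algebraic geometry over $\mathbb{C}$. A further comparison of real and complex orbits gives the real case.

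The aim of this note is to prove Fern\'andez-Culma's theorem without any of these tools. Let $\beta$ be the point of least norm in the weight polytope of a nice element $w$. A short computation shows that $\|m(v)\|\le\|\beta\|$ at every critical point $v\in G\cdot w$. Given a hyperplane supporting the polytope at $\beta$, we may take $v=b\cdot w$ with $b$ in a triangular subgroup adapted to that hyperplane. Averaging the weights of $v$ then forces $m(v)=\beta$, and shows that the hyperplane contains the whole polytope. Hence $\beta$ is a relative interior point. The individual steps have precedents, listed in Remark \ref{credits}; what we contribute is their combination into a direct proof.

Section \ref{prelim} fixes the notation. Section \ref{main} contains the proof, which ends with Theorem \ref{thm}. In Section \ref{apps} we recover the Gram matrix test and Nikolayevsky's criterion. The Appendix proves the form of the Iwasawa decomposition that we use.

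\section{Preliminaries}\label{prelim}

Let $G=K\exp(\pg)$ be a Lie group, where $K$ is a compact subgroup and
\[
\ggo=\kg\oplus\pg,\qquad \Ad(K)\pg=\pg,\qquad [\pg,\pg]\subseteq\kg .
\]
Let $V$ be a finite dimensional real representation of $G$. The actions of $G$ and of $\ggo$ are both written with a dot. We assume that $V$ and $\ggo$ carry inner products, with $\kg\perp\pg$, such that on both spaces $K$ acts orthogonally and $\pg$ acts by symmetric operators. These are the data with which the moment map is defined in \cite[Section 2]{FC}. They exist for every rational representation of a real reductive algebraic group (see \cite{RS}), and we assume nothing more.

Fix a maximal abelian subspace $\ag\subseteq\pg$ and put $A=\exp(\ag)$. For $\alpha\in\ag$ let
\[
V_\alpha=\{v\in V: X\cdot v=\ip{X}{\alpha}v\text{ for all }X\in\ag\},
\]
and define $\ggo_\alpha$ in the same way for the adjoint action. The sums $V=\bigoplus V_\alpha$ and $\ggo=\bigoplus\ggo_\delta$ are orthogonal, and $\ggo_\delta\cdot V_\alpha\subseteq V_{\alpha+\delta}$. The \emph{roots} are the $\delta\ne0$ with $\ggo_\delta\neq0$. The hyperplanes orthogonal to them divide $\ag$ into finitely many closed \emph{Weyl chambers}. For such a chamber $C$, let $\ngo_C$ be the sum of the $\ggo_\delta$ over the roots with $\ip{\delta}{\cdot}\geq0$ on $C$, and let $B_C$ be the connected subgroup with Lie algebra $\ag\oplus\ngo_C$. The Iwasawa decomposition (see the Appendix) gives
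\begin{equation}\label{iwasawa}
G=KB_C,\qquad \Ad(b)X\in X+\ngo_C\quad\text{for } b\in B_C,\ X\in\ag .
\end{equation}

\begin{definition}
The \emph{moment map} $m:V\smallsetminus\{0\}\to\pg$ is given by
\begin{equation}\label{moment}
\ip{m(v)}{Y}=\frac{\ip{Y\cdot v}{v}}{\|v\|^2},\qquad Y\in\ggo .
\end{equation}
A vector is \emph{critical} if it is a critical point of the $K$-invariant function $F=\|m\|^2$. An orbit is \emph{distinguished} if it contains a critical vector.
\end{definition}

\begin{notation}
We write $v_\alpha$ for the component of $v$ in $V_\alpha$, and $\Rw(v)=\{\alpha:v_\alpha\neq0\}$ for the set of weights of $v$. For a finite set $\Phi\subseteq\ag$, we write $\CH(\Phi)$ for its convex hull, $\inte\CH(\Phi)$ for the relative interior of the hull, and $\mcc(\Phi)$ for the point of least norm in the hull.
\end{notation}

Taking $Y\in\ag$ in \eqref{moment} shows that the orthogonal projection of $m(v)$ to $\ag$ is an average of the weights of $v$, with positive coefficients:
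\begin{equation}\label{average}
\Proj_\ag m(v)=\sum_{\alpha\in\Rw(v)}\frac{\|v_\alpha\|^2}{\|v\|^2}\,\alpha .
\end{equation}
We need two more standard facts.

\begin{lemma}\label{basic}\mbox{}
\begin{enumerate}
\item A vector $v\ne0$ is critical if and only if $m(v)\cdot v=\|m(v)\|^2v$.
\item $\ip{\Ad(g)X}{Y}=\ip{X}{\Ad(g^{-1})Y}$ for all $g\in G$ and $X,Y\in\pg$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Differentiating \eqref{moment} in $v$ and then setting $Y=m(v)$ gives
\[
dF_v(u)=2\ip{dm_v(u)}{m(v)}=\frac{4}{\|v\|^2}\ip{m(v)\cdot v-\|m(v)\|^2v}{u}.
\]

(2) Write $g=k\exp(P)$ with $k\in K$, $P\in\pg$, and put $Y'=\Ad(k^{-1})Y\in\pg$. The two sides are $\ip{X}{e^{\ad P}Y'}$ and $\ip{X}{e^{-\ad P}Y'}$. They agree because odd powers of $\ad P$ send $Y'$ into $\kg$, which is orthogonal to $X$.
\end{proof}

\section{Proof of the generalized nice basis criterion}\label{main}

\begin{definition}
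A vector $w\neq0$ is \emph{nice} if $m(A\cdot w)\subseteq\ag$.
\end{definition}

In \cite[Definition 3.3]{FC}, a nice element is a member of an $A$-invariant subspace $W$ with $m(W\smallsetminus\{0\})\subseteq\ag$. Every nonzero vector of this kind is clearly nice in the above sense.

Throughout this section $w$ is nice, $\Rw=\Rw(w)$ and $\beta=\mcc(\Rw)$. Let
\[
S=\{Z\in\ag:\ip{Z}{\alpha-\beta}\geq0\text{ for all }\alpha\in\Rw\}.
\]
We have $\beta\in S$, because $\|\beta+t(\alpha-\beta)\|^2$ has its minimum over $[0,1]$ at $t=0$. By the supporting hyperplane theorem \cite[\S11]{Ro}, a point of a convex set is a relative interior point exactly when every linear function minimized there is constant on the set. Thus $\beta\in\inte\CH(\Rw)$ if and only if
\begin{equation}\label{star}
\ip{Z}{\alpha-\beta}=0\qquad\text{for all }Z\in S,\ \alpha\in\Rw .
\end{equation}

We begin with the easier implication.

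\begin{proposition}\label{sufficient}
If \eqref{star} holds, then $\exp(X)\cdot w$ is critical for some $X\in\ag$.
\end{proposition}

\begin{proof}
On the space $E=\operatorname{span}\{\alpha-\beta:\alpha\in\Rw\}$ consider
\[
f(X)=\sum_{\alpha\in\Rw}\|w_\alpha\|^2e^{2\ip{X}{\alpha-\beta}} .
\]
For $0\ne X\in E$ we have $\max_\alpha\ip{X}{\alpha-\beta}>0$, since otherwise $-X\in S$ and \eqref{star} gives $X\perp E$. By compactness of the unit sphere, this maximum is at least $\varepsilon\|X\|$ for some fixed $\varepsilon>0$. So $f$ is proper and attains its minimum at some $X\in E$. The vanishing of its gradient there reads
\[
\sum_{\alpha\in\Rw}\|w_\alpha\|^2e^{2\ip{X}{\alpha}}(\alpha-\beta)=0 .
\]
By \eqref{average}, the vector $u=\exp(X)\cdot w$ has $\Proj_\ag m(u)=\beta$, and so $m(u)=\beta$ because $w$ is nice. Finally, \eqref{star} with $Z=\beta$ gives $\beta\cdot u=\|\beta\|^2u$. Hence $u$ is critical by Lemma \ref{basic}(1).
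\end{proof}

In the converse, niceness enters only through the next lemma.

\begin{lemma}\label{eigen}
If $Y\in\ggo$ and $Y\cdot w=cw$ with $c\in\RR$, then $\ip{Y}{\alpha}=c$ for all $\alpha\in\Rw$.
\end{lemma}

\begin{proof}
We claim that $\ip{T\cdot w_\alpha}{w_{\alpha'}}=0$ for all $\alpha,\alpha'\in\Rw$ and all $T\in\ggo$ orthogonal to $\ag$. Since $\ag\subseteq\ggo_0$, we may assume by linearity that $T$ lies in a single $\ggo_\delta$, possibly with $\delta=0$. Then only $\alpha'=\alpha+\delta$ needs attention. As $w$ is nice, for every $X\in\ag$ we have
\[
0=\ip{T\cdot(\exp(X)\cdot w)}{\exp(X)\cdot w}
=\sum_{\alpha\in\Rw}e^{\ip{X}{2\alpha+\delta}}\ip{T\cdot w_\alpha}{w_{\alpha+\delta}} .
\]
Distinct exponential functions are linearly independent, so the claim follows. Applying it to $T=Y-\Proj_\ag Y$, we obtain
\[
c\|w_\alpha\|^2=\ip{Y\cdot w}{w_\alpha}=\ip{(\Proj_\ag Y)\cdot w}{w_\alpha}=\ip{Y}{\alpha}\|w_\alpha\|^2 .\qedhere
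\]
\end{proof}

\begin{lemma}\label{length}
If $v=g\cdot w$ is critical, with $g\in G$, then $\|m(v)\|\leq\|\beta\|$.
\end{lemma}

\begin{proof}
Put $c=\|m(v)\|^2$, $Y=\Ad(g^{-1})m(v)$ and $H=\Proj_\ag Y$. Lemma \ref{basic}(1) gives $Y\cdot w=cw$, so $\ip{H}{\alpha}=c$ for all $\alpha\in\Rw$ by Lemma \ref{eigen}. Hence $\ip{H}{\beta}=c$ and $H\cdot w=cw$. The latter means that $(\Ad(g)H)\cdot v=cv$, so \eqref{moment} and Lemma \ref{basic}(2) give
\[
c=\ip{\Ad(g)H}{m(v)}=\ip{H}{Y}=\|H\|^2 .
\]
Therefore $0\le\|\beta-H\|^2=\|\beta\|^2-c$.
\end{proof}

\begin{proposition}\label{necessary}
If $G\cdot w$ is distinguished, then \eqref{star} holds.
\end{proposition}

\begin{proof}
Let $Z\in S$. Some closed Weyl chamber $C$ contains $\beta+Z/j$ for infinitely many positive integers $j$, and therefore also contains $\beta$. Fix one such point $Z'=\beta+Z/j$. Then $\beta$ and $Z'$ both lie in $C\cap S$. Since $G=KB_C$ and $F$ is $K$-invariant, there is a critical vector $v=b\cdot w$ with $b\in B_C$.

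Consider the sum of the spaces $V_\mu$ over all $\mu$ satisfying
\begin{equation}\label{halfspaces}
\ip{\beta}{\mu-\beta}\geq0\qquad\text{and}\qquad\ip{Z'}{\mu-\beta}\geq0 .
\end{equation}
It contains $w$ because $\beta,Z'\in S$. It is stable under $\ag\oplus\ngo_C$, and hence under $B_C$, because $\beta,Z'\in C$. So \eqref{halfspaces} holds for every $\mu\in\Rw(v)$.

Averaging the first inequality with the coefficients in \eqref{average} gives $\ip{\beta}{m(v)-\beta}\ge0$. Together with Lemma \ref{length} this yields
\[
\|m(v)-\beta\|^2=\|m(v)\|^2-\|\beta\|^2-2\ip{\beta}{m(v)-\beta}\leq0 ,
\]
so $m(v)=\beta$. The nonnegative numbers $\ip{Z'}{\mu-\beta}$, $\mu\in\Rw(v)$, now have average $\ip{Z'}{m(v)-\beta}=0$. Hence they all vanish, that is, $Z'\cdot v=\ip{Z'}{\beta}v$.

Thus $Y=\Ad(b^{-1})Z'$ satisfies $Y\cdot w=\ip{Z'}{\beta}w$. By \eqref{iwasawa}, $Y-Z'$ lies in $\ngo_C$, which is orthogonal to $\ag$. Lemma \ref{eigen} therefore gives, for every $\alpha\in\Rw$,
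\[
0=\ip{Z'}{\alpha-\beta}=\ip{\beta}{\alpha-\beta}+\tfrac1j\ip{Z}{\alpha-\beta}.
\]
Both terms on the right are nonnegative, so $\ip{Z}{\alpha-\beta}=0$.
\end{proof}

Propositions \ref{sufficient} and \ref{necessary} together prove the criterion.

\begin{theorem}\label{thm}
Let $G$ and $V$ be as in Section \ref{prelim}; for instance, let $V$ be a rational representation of a real linear reductive algebraic group $G$. A nice vector $w\in V$ has a distinguished $G$-orbit if and only if
\[
\mcc(\Rw(w))\in\inte\CH(\Rw(w)).
\]
When this holds, $\exp(X)\cdot w$ is a critical point of $\|m\|^2$ for some $X\in\ag$.
\end{theorem}

\begin{remark}
The algebraic case is \cite[Theorem 3.14]{FC}; outside that case, \cite{FC} proves only sufficiency. Theorem \ref{thm} also covers holomorphic representations of a complex reductive group $U^{\mathbb{C}}$: take $K=U$, $\pg=\sqrt{-1}\,\mathfrak{u}$, and the real parts of $U$-invariant Hermitian products.
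\end{remark}

\begin{remark}\label{credits}
The minimization in Proposition \ref{sufficient} is the usual Kempf--Ness argument for a torus \cite{KN}; see \cite[Section 4]{Bi} for a real version. The claim proved inside Lemma \ref{eigen} is essentially \cite[Proposition 4.8]{FC}, and a similar orthogonality relation is used in \cite{J2}. The computation in Lemma \ref{length} is modeled on the trace identity for the pre-Einstein derivation \cite{Ni} and on its analogue for extremal vector fields \cite{FM}. Bounding the moment map from below by means of a subgroup that can only raise weights is a classical device \cite{Ki,Ne}. No result of these papers is assumed in the proofs above.
\end{remark}

\section{Applications}\label{apps}

\subsection{The Gram matrix test}
As in \cite{Ni,FC}, the criterion amounts to a linear system.

\begin{corollary}\label{gram}
Let $w$ be nice, with weights $\alpha_1,\dots,\alpha_s$. Then $G\cdot w$ is distinguished if and only if there are $x_1,\dots,x_s>0$ and $\lambda\in\RR$ with $\sum_j\ip{\alpha_i}{\alpha_j}x_j=\lambda$ for all $i$.
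\end{corollary}

\begin{proof}
We may normalize $\sum x_j=1$, so that $p=\sum x_j\alpha_j$ ranges over $\inte\CH(\Rw(w))$. The system says that $\ip{p}{\alpha_i}$ is independent of $i$, or equivalently that $\ip{p}{\alpha_i-p}=0$ for all $i$. This implies $p=\mcc(\Rw(w))$. Conversely, if $\beta=\mcc(\Rw(w))$ is a relative interior point, then $p=\beta$ satisfies these equations by \eqref{star}. Now apply Theorem \ref{thm}.
\end{proof}

\subsection{Nilpotent Lie algebras with a nice basis}
Let $\mathrm{GL}_n(\RR)$ act on $\Lambda^2(\RR^n)^*\otimes\RR^n$, with the standard inner products and with $\ag$ the diagonal matrices. Let $\nu\ne0$ be a nilpotent Lie bracket with structure constants $c_{ij}^k$. The standard basis is \emph{nice} \cite{Ni} if $c_{ij}^k\neq0$ for at most one $k$ when $i,j$ are fixed, and for at most one $j$ when $i,k$ are fixed. For a matrix unit $E_{pq}$ with $p\neq q$, every product in
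\[
\ip{E_{pq}\cdot\nu}{\nu}=\sum_{i,j}c_{ij}^pc_{ij}^q-2\sum_{i,k}c_{ip}^kc_{iq}^k
\]
then vanishes. Since $A$ only rescales the structure constants, $\nu$ is a nice vector. Its weights are the matrices $E_{kk}-E_{ii}-E_{jj}$ with $c_{ij}^k\ne0$. By a theorem of Lauret (see \cite{La}), $(\RR^n,\nu)$ admits a nilsoliton metric if and only if $\mathrm{GL}_n(\RR)\cdot\nu$ is distinguished. Corollary \ref{gram} thus specializes to Nikolayevsky's criterion \cite[Theorem 3]{Ni}.

\section{Appendix}

\subsection{The Iwasawa decomposition}
The statement \eqref{iwasawa} is classical. We include a proof because $G$ is not assumed to be connected or algebraic. Write $\ngo=\ngo_C$, $\bg=\ag\oplus\ngo$ and $B=B_C$.

Since $[\bg,\bg]\subseteq\ngo$, the connected group $B$ acts trivially on $\bg/\ngo$. This is the second assertion.

For the first, let $\theta$ be the automorphism of $\ggo$ equal to $1$ on $\kg$ and to $-1$ on $\pg$. It exchanges $\ggo_\delta$ and $\ggo_{-\delta}$. In particular it preserves $\ggo_0$, so $\ggo_0\subseteq\kg+\ag$ by maximality of $\ag$. If $Y$ belongs to a root space not contained in $\ngo$, then $Y=(Y+\theta Y)-\theta Y\in\kg+\ngo$. Thus $\ggo=\kg+\bg$.

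The manifold $G/K$ is connected because $G=\exp(\pg)K$, and it has a $G$-invariant Riemannian metric because $K$ is compact. As $\ggo=\kg+\bg$, the $B$-orbit of the base point contains a ball of some radius $r>0$ about that point. Since $B$ acts by isometries, the orbit contains the ball of radius $r$ about each of its points. It is therefore open and closed, and so equals $G/K$. Hence $G=BK$, and taking inverses gives $G=KB$. \qed

\end{document}
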